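# Sharp, logarithm-free oracle inequalities for robust low-rank matrix estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elsener and van de Geer proved oracle inequalities for nuclear-norm penalized matrix completion with the Huber and absolute losses. Their remainder contains a logarithmic factor, and they asked whether leading constant one is possible for a non-differentiable loss. We prove an oracle inequality with leading constant one and no logarithm for every Lipschitz loss with strongly convex risk. It holds at every sample size, for every trace regression design with finite second moments and bounded predictions. The resulting matrix completion rate is minimax in the dimensions, rank, sample size, noise level and entry bound simultaneously. We also show that under the one-point margin condition alone, no estimator attains leading constant one at this rate.

## 1. Setting and earlier results

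Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d. in $\mathbb R^{p\times q}\times\mathbb R$, with $q\le p$ and $N=p+q$. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $s_j(B)$ for the ordered singular values. Put $\langle A,B\rangle=\operatorname{tr}A^\top B$ and $\|A\|_\Pi^2=\mathbb E\langle X,A\rangle^2$. The letter $C$ denotes universal constants.

Let $\nu>0$ and $\kappa\ge0$ satisfy
$$\max\{\|\mathbb EXX^\top\|,\|\mathbb EX^\top X\|\}\le\nu,\qquad \|A\|_\Pi^2\ge\kappa\|A\|_F^2\ \text{ for all }A.$$
Let $\mathcal B$ be a compact convex set of matrices with $\sup_{B\in\mathcal B}|\langle X,B\rangle|\le\eta$ almost surely. The loss satisfies, for $u,u'\in[-\eta,\eta]$,
$$|\ell(u,y)-\ell(u',y)|\le\Lambda(y)|u-u'|,\qquad \mathbb E\big[e^{\Lambda(Y)^2/L^2}\mid X\big]\le e. \tag{1}$$
For an $L$-Lipschitz loss, (1) holds with no assumption on $Y$.

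Let $R(B)=\mathbb E[\ell(\langle X,B\rangle,Y)-\ell(0,Y)]$, and let $R_n$ be its empirical version. We call $\hat B\in\mathcal B$ a *$\xi$-minimizer* if
$$R_n(\hat B)+\lambda\|\hat B\|_*\le\min_{B\in\mathcal B}\{R_n(B)+\lambda\|B\|_*\}+\xi .$$
The usual estimator is the case $\xi=0$.

In *matrix completion*, $X=e_je_k^\top$ with probability $\pi_{jk}$, $\mathcal B=\{B:\max|B_{jk}|\le\eta\}$, and $Y=\langle X,B^*\rangle+\varepsilon$ with $B^*\in\mathcal B$. We may take $\nu$ to be the largest row or column marginal of $\pi$, and $\kappa=\min\pi_{jk}$. The absolute loss has $L=1$. The Huber loss with threshold $\tau$ equals $x^2$ for residuals $|x|\le\tau$ and $2\tau|x|-\tau^2$ otherwise, so $L=2\tau$.

The best earlier results known to me are as follows, with $r$ denoting the rank.

- **Elsener and van de Geer [EG]** obtain the rate $rp\log N/n$ under uniform sampling. Their inequality is sharp (has leading constant one) for the Huber loss, but not for the absolute loss. They leave the sharp inequality for non-differentiable losses open.
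- **Koltchinskii [Ko]** proves sharp inequalities for general designs and twice differentiable, strongly convex losses. He needs $\lambda\gtrsim L\,\mathbb E\|n^{-1}\sum\zeta_iX_i\|$ with random signs $\zeta_i$, which in general costs a logarithm.
- **Alquier, Cottet and Lecué [ACL]** treat Lipschitz losses, with matrix completion rate $rp\log N/n$. They compare $\hat B$ with the risk minimizer, which must itself be approximately of rank $r$.
- **Liu and Weng [LW]** remove the logarithm for the Huber and squared losses when $B^*$ has rank $r$, improving on [YSZ] among others. They need $n\gtrsim q\log^4N$, $\max\pi_{jk}\lesssim1/(q\log^3N)$, and at least finite noise variance. These are estimation bounds without an approximation term. Logarithm-free bounds were also known for other estimators under light-tailed noise and sampling without replacement [KMO, Kl].
- The standard lower bound for $N(0,\sigma^2)$ noise is $\min(\sigma,\eta)^2rp/n$ [KLT].

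## 2. Results

We use the two margin conditions of [EG] with a quadratic margin function, as in their applications. The first is written without derivatives.

**(M2)** For all $B,B'\in\mathcal B$, $\ R(B)+R(B')-2R\big(\frac{B+B'}2\big)\ge\frac\gamma4\|B-B'\|_\Pi^2$.

**(M1)** For some $B^0\in\mathcal B$ and all $B\in\mathcal B$, $\ \mathcal E(B):=R(B)-R(B^0)\ge\frac\gamma2\|B-B^0\|_\Pi^2$.

For $\gamma,t>0$, and with the convention $1/0=\infty$, define
$$\Psi_\gamma(B)=\sum_j\min\Big\{\frac{\lambda^2}{\gamma\kappa},\ \lambda s_j(B)\Big\},\qquad \omega_\gamma=\Big(L\eta+\frac{L^2}\gamma\Big)\frac{N+t}n .$$

**Theorem 1.** Let $n\ge1$ and $\lambda\ge600L\sqrt{\nu/n}$. Fix $B\in\mathcal B$, $t>0$ and $\delta\in(0,1]$. Each statement below holds with probability at least $1-3e^{-t}$, simultaneously for all $\xi\ge0$ and all $\xi$-minimizers $\hat B$.

(i) Under (M2),
$$R(\hat B)+\frac\gamma{16}\|\hat B-B\|_\Pi^2+\frac\lambda2\|\hat B-B\|_*\le R(B)+32\Psi_\gamma(B)+C\omega_\gamma+2\xi .$$

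(ii) Under (M1),
$$\mathcal E(\hat B)+\frac\lambda2\|\hat B-B\|_*\le(1+\delta)\mathcal E(B)+\frac C\delta\big(\Psi_\gamma(B)+\omega_\gamma\big)+2\xi .$$

The first corollary answers the question of [EG] under their own assumptions on the noise. It also removes the logarithm from both of their inequalities.

**Corollary 2.** Consider uniform matrix completion, with $\varepsilon$ independent of $X$, in either of two cases:

- absolute loss, where $\varepsilon$ has a density that is at least $c_0$ on $[-2\eta,2\eta]$;
- Huber loss, where $\mathbb P(|\varepsilon-u|\le\tau)\ge c_0$ for $|u|\le2\eta$.

Take $\lambda=600L/\sqrt{nq}$ and $\xi=0$. For every $n$, with probability at least $1-3e^{-t}$,
$$R(\hat B)\le\min_{B\in\mathcal B}\Big\{R(B)+\frac{CL^2}{c_0}\cdot\frac{p(\operatorname{rank}B+1)+t}{n}\Big\}.$$

**Corollary 3.** Consider matrix completion with $\pi_{jk}\ge1/(\mu pq)$, all marginals at most $K/q$, and $\operatorname{rank}B^*\le r$, where $r\ge1$. Suppose that one of the following holds conditionally on $X$.

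(a) The loss is absolute, and $\varepsilon$ has median zero and a density that is at least $1/(8\sigma)$ on $[-\sigma,\sigma]$.

(b) The loss is Huber with $\tau=\sigma+2\eta$, and $\varepsilon$ is symmetric with $\mathbb P(|\varepsilon|\le\sigma)\ge1/2$.

(c) The loss is squared, $\mathbb E\varepsilon=0$ and $\mathbb Ee^{\varepsilon^2/\sigma^2}\le e$. Here set $L=6(\sigma+\eta)$.

Take $\lambda=600L\sqrt{K/(nq)}$ and $\xi=0$. For every $n$, with probability at least $1-3e^{-t}$,
$$\frac{\|\hat B-B^*\|_F^2}{pq}\le C\mu(\sigma+\eta)^2\,\frac{\mu Krp+t}{n}.$$
In cases (a) and (b), an adversary who sees the sample may replace $m$ observations, changing both locations and values. This adds at most $C\mu\eta(\sigma+\eta)m/n$ to the bound.

Cases (b) and (c) give the rate of [LW] without their conditions on $n$ and $\max\pi_{jk}$. Cases (a) and (b) need no moments, and the estimator in (a) does not use $\sigma$.

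**Theorem 4.** Consider uniform matrix completion with $p\ge2$.

(i) Let the noise be $N(0,\sigma^2)$, $1\le r\le q$ and $n\le pq$. Every estimator satisfies
$$\sup_{B^*\in\mathcal B,\ \operatorname{rank}B^*\le r}\mathbb E\frac{\|\hat B-B^*\|_F^2}{pq}\ge\frac1{32}\min\Big\{\eta^2,\ \max(\sigma,\eta)^2\frac{rp}n\Big\}.$$

(ii) Take the absolute loss, $\eta=1$, $n\ge p$ and $q\ge12(n/p)^{3/2}$. Put $\delta=\sqrt{p/(512n)}$. For every $\mathcal B$-valued estimator there are a model satisfying (M1) with $\gamma=1$ and a rank-one $B\in\mathcal B$ such that
$$\mathbb E\,\mathcal E(\hat B)\ge(1+\delta)\mathcal E(B)+\frac{p}{512\,\delta n}.$$

Integrating the tail in Corollary 3 and using the trivial bound $4\eta^2$ shows that (i) is attained up to a universal constant. Part (ii) shows that the factor $1/\delta$ in Theorem 1(ii) is necessary. In particular, leading constant one under (M1) forces a remainder of order at least $\sqrt{p/n}$.

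**Method.** The usual proofs require $\lambda$ to dominate the operator norm of a noise matrix. That approach cannot give Theorem 1. Under uniform sampling with $p=q\to\infty$ and $n/p$ fixed, the fullest row forces $\|\sum\zeta_iX_i\|/\sqrt{n\nu}\to\infty$. We show instead that Gaussian multipliers lie within Euclidean distance $O(\sqrt N)$ of multipliers for which the norm is $O(\sqrt{n\nu})$. The curvature of the risk absorbs the difference. A key input is the small-ball inequality from Akbas and Sra's proof of the Matrix Spencer conjecture [AS].

**Scope.** The numerical constants are not optimized. We do not treat estimation of the mean under asymmetric heavy-tailed noise with a growing Huber threshold, which is studied in [YSZ] and in part of [LW].

## 3. Gaussian multipliers

Throughout, $g=(g_1,\dots,g_n)$ is standard Gaussian and independent of the data, and $|\cdot|$ is the Euclidean norm.

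**Lemma 5 (Akbas–Sra, up to constants).** If $A_i$ are symmetric $N\times N$ matrices with $\sum A_i^2\preceq I$, then $\mathbb P(\|\sum g_iA_i\|\le2)\ge e^{-N}$.

The version in [AS] has radius $4$ and probability at least $e^{-2.62N}$, which would serve equally well here. The appendix proves the stated version by their method.

The empirical variance of the design can be much larger than its mean. The next lemma repairs this by discarding total weight $O(N)$. It plays the role of the row trimming in [KMO], but is used only in the analysis. The proof uses Gaussian PAC-Bayesian smoothing, as in [AC].

**Lemma 6.** Let $M_1,\dots,M_n$ be independent positive semidefinite $N\times N$ matrices with $\mathbb EM_i\preceq\nu I$. Put
$$T=\min\Big\{\sum_i(1-w_i):\ w\in[0,1]^n,\ \sum_iw_iM_i\preceq8n\nu I\Big\}.$$
Then $\mathbb Ee^{T/4}\le e^{N/2}$.

*Proof.* The point $w=0$ satisfies the matrix constraint strictly, so Lagrange duality gives
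$$T=\sup_{P\succeq0}\Big\{\sum_i\min(1,\langle M_i,P\rangle)-8n\nu\operatorname{tr}P\Big\}.\tag{2}$$
Let $f_i(\theta)=1-e^{-\theta^\top M_i\theta/2}\in[0,1]$. Then $\mathbb Ee^{f_i(\theta)}\le1+2\mathbb Ef_i(\theta)\le e^{\nu|\theta|^2}$. With $\rho_0=N(0,I/(2n\nu))$, the variable
$$V=\int\exp\Big(\sum_if_i(\theta)-n\nu|\theta|^2\Big)d\rho_0(\theta)$$
therefore has $\mathbb EV\le1$.

Given $P\succeq0$, let $\Sigma=P+I/(2n\nu)$ and $\rho=N(0,\Sigma)$. Then
$$\mathrm{KL}(\rho\|\rho_0)\le n\nu\operatorname{tr}P,\qquad n\nu\int|\theta|^2d\rho=N/2+n\nu\operatorname{tr}P.$$
Since $\det(I+A)\ge1+\operatorname{tr}A$ for $A\succeq0$,
$$\int f_i\,d\rho=1-\det(I+\Sigma^{1/2}M_i\Sigma^{1/2})^{-1/2}\ge1-(1+\langle M_i,P\rangle)^{-1/2}\ge\tfrac14\min(1,\langle M_i,P\rangle).$$
The inequality $\int F\,d\rho\le\mathrm{KL}(\rho\|\rho_0)+\log\int e^Fd\rho_0$ now gives, for all $P\succeq0$ at once,
$$\tfrac14\sum_i\min(1,\langle M_i,P\rangle)\le N/2+2n\nu\operatorname{tr}P+\log V.$$
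By (2), $T/4\le N/2+\log V$. ∎

**Proposition 7.** Let $a=6\sqrt{n\nu}$, and let $D$ be the Euclidean distance from $g$ to $\{y\in\mathbb R^n:\|\sum y_iX_i\|\le a\}$. Then $\mathbb Ee^{D^2/16}\le e^N$. Moreover, for every matrix $\Delta$,
$$\sum_ig_i\langle X_i,\Delta\rangle\le a\|\Delta\|_*+D\Big(\sum_i\langle X_i,\Delta\rangle^2\Big)^{1/2}.\tag{3}$$

*Proof.* For (3), write $g=y+(g-y)$ with $y$ the nearest point of the set. Apply norm duality to the first part and Cauchy–Schwarz to the second.

Let $\tilde X_i=\begin{pmatrix}0&X_i\\X_i^\top&0\end{pmatrix}$ and $M_i=\tilde X_i^2$, so that $\mathbb EM_i\preceq\nu I$. Condition on the $X_i$ and take $w$ attaining $T$ in Lemma 6. Then $\sum(w_i\tilde X_i)^2\preceq8n\nu I$. Since $2\sqrt8<6$, Lemma 5 shows that
$$\mathcal K=\Big\{y:\Big\|\sum_iy_iw_iX_i\Big\|\le a\Big\}$$
has Gaussian measure at least $e^{-N}$.

Let $D_1=\operatorname{dist}(g,\mathcal K)$. Maurey's inequality [Ma] states that $\mathbb E_ge^{D_1^2/4}\le1/\mathbb P_g(g\in\mathcal K)$ for any closed set $\mathcal K$. Here this is at most $e^N$.

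Let $D_2^2=\sum(1-w_i)^2g_i^2$. As $(1-x/2)^{-1}\le e^x$ on $[0,1]$,
$$\mathbb E_ge^{D_2^2/4}=\prod_i\big(1-(1-w_i)^2/2\big)^{-1/2}\le e^{T/2}.$$

If $y$ is the point of $\mathcal K$ nearest to $g$, then $(w_iy_i)_i$ lies in the set defining $D$. Hence $D\le D_1+D_2$. Cauchy–Schwarz gives
$$\mathbb E_ge^{D^2/16}\le\mathbb E_ge^{(D_1^2+D_2^2)/8}\le e^{N/2+T/4},$$
and Lemma 6 completes the proof. ∎

## 4. The empirical process

Fix $B\in\mathcal B$. For $\Delta\in\mathcal D=\mathcal B-B$, write
$$z_i(\Delta)=\langle X_i,\Delta\rangle,\qquad Q(\Delta)=\sum_iz_i(\Delta)^2,\qquad\bar Q(\Delta)=n\|\Delta\|_\Pi^2.$$
We combine offset symmetrization [LRS] with the contraction argument of [LT].

**Lemma 8.** Let $f_\Delta=f_\Delta(X,Y)$ satisfy $f_0=0$ and $|f_\Delta-f_{\Delta'}|\le\Lambda|\langle X,\Delta-\Delta'\rangle|$ on $\mathcal D$, where $\mathbb E[e^{\Lambda^2/L^2}\mid X]\le e$. Let $h>0$. With probability at least $1-e^{-t}$, for all $\Delta\in\mathcal D$,
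$$\sum_i\big(f_\Delta(X_i,Y_i)-\mathbb Ef_\Delta\big)\le8L\Big(a\|\Delta\|_*+\frac{Q(\Delta)+\bar Q(\Delta)}{2h}\Big)+32Lh(N+t).$$

*Proof.* Let $S$ be the supremum over $\Delta$ of the left side minus the first term on the right. Put $\Phi(x)=e^{x/(32Lh)}$. By Markov's inequality, it suffices to show $\mathbb E\Phi(S)\le e^N$.

*Symmetrization.* By Jensen's inequality we may replace $n\mathbb Ef_\Delta$ and $\bar Q$ by the corresponding sums over an independent sample. Call the second sum $Q'$. Swapping the $i$th observations of the two samples preserves $Q+Q'$, so we may insert independent signs $\zeta_i$ in the differences. Separating the two samples and using the convexity of $\Phi$ gives
$$\mathbb E\Phi(S)\le\mathbb E\Phi\Big(\sup_\Delta\Big\{2\sum_i\zeta_if_\Delta(X_i,Y_i)-8L\big(a\|\Delta\|_*+Q/h\big)\Big\}\Big).\tag{4}$$

*Contraction.* Fix the data and all signs except $\zeta_i$. Let $c(\Delta)$ collect the terms not involving $\zeta_i$, and put
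$$u_\pm=\sup_\Delta\{c(\Delta)\pm2f_\Delta(X_i,Y_i)\},\qquad v_\pm=\sup_\Delta\{c(\Delta)\pm2\Lambda_iz_i(\Delta)\}.$$
The Lipschitz condition gives $u_++u_-\le v_++v_-$. Together with $f_0=0$, it also gives $\max u_\pm\le\max v_\pm$. Since $\Phi$ is increasing and convex, $\Phi(u_+)+\Phi(u_-)\le\Phi(v_+)+\Phi(v_-)$. So in (4) we may replace each $f_\Delta(X_i,Y_i)$ in turn by $\Lambda_iz_i(\Delta)$.

*Gaussian comparison.* We have $\mathbb P(\Lambda^2/L^2>1+u\mid X)\le e^{-u}$. If $G,G'$ are independent standard normal variables, then $(G^2+G'^2)/2$ is standard exponential. So, given $X$, the variable $\Lambda$ is stochastically dominated by $L(1+|G|+|G'|)$. For every even convex $F$ it follows that
$$\mathbb E[F(\Lambda)\mid X]\le\tfrac13F(3L)+\tfrac23\mathbb EF(3L|G|)\le\mathbb EF(4L|G|),$$
where we used $4\mathbb E|G|>3$.

Given $X_1,\dots,X_n$, our upper bound is the expectation of a convex function of the independent variables $\zeta_i\Lambda_i$. Averaging over $\zeta_i$ makes it even in $\Lambda_i$. We may therefore replace each $\zeta_i\Lambda_i$ in turn by $4Lg_i$. By (3) and $D\sqrt Q-Q/h\le hD^2/4$,
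$$\mathbb E\Phi(S)\le\mathbb E\Phi\Big(8L\sup_\Delta\Big\{\sum_ig_iz_i-a\|\Delta\|_*-Q/h\Big\}\Big)\le\mathbb Ee^{D^2/16}\le e^N.\qquad∎$$

**Proposition 9.** Let $\mathcal Z(\Delta)=(R-R_n)(B+\Delta)-(R-R_n)(B)$. Let $\beta>0$ and $\lambda\ge600L\sqrt{\nu/n}$. With probability at least $1-3e^{-t}$, for all $\Delta\in\mathcal D$,
$$|\mathcal Z(\Delta)|\le\frac\lambda6\|\Delta\|_*+\frac\beta{20}\|\Delta\|_\Pi^2+C\omega_\beta.\tag{5}$$

*Proof.* First apply Lemma 8 to $f_\Delta=\langle X,\Delta\rangle^2$, with $4\eta$ in place of both $\Lambda$ and $L$, and with $h=32\eta$. Rearranging gives
$$Q\le3\bar Q+64\eta a\|\Delta\|_*+8192\eta^2(N+t).$$
Now set $h=32\eta+320L/\beta$. Since $h\ge32\eta$, the last display implies
$$\frac{Q+\bar Q}{2h}\le\frac{2\bar Q}h+a\|\Delta\|_*+4h(N+t).$$
Apply Lemma 8 with this $h$ to $f_\Delta=\pm[\ell(\langle X,B+\Delta\rangle,Y)-\ell(\langle X,B\rangle,Y)]$. On the intersection of the three events,
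$$|\mathcal Z(\Delta)|\le96L\sqrt{\nu/n}\,\|\Delta\|_*+\frac{16L}h\|\Delta\|_\Pi^2+64Lh\frac{N+t}n .$$
This implies (5). ∎

## 5. Proofs of the upper bounds

### Proof of Theorem 1

Put $\Delta=\hat B-B$. We begin with the standard decomposition of the nuclear norm.

Let $B_k$ consist of the top $k$ terms of the singular value decomposition of $B$. Let $P_1,P_2$ project onto its column and row spaces. Put $\Delta_2=(I-P_1)\Delta(I-P_2)$ and $\Delta_1=\Delta-\Delta_2$. Then
$$\|B_k+\Delta_2\|_*=\|B_k\|_*+\|\Delta_2\|_*,\qquad\operatorname{rank}\Delta_1\le2k,\qquad\|\Delta_1\|_F\le\|\Delta\|_F.$$
By the triangle inequality,
$$\|B\|_*-\|\hat B\|_*+\|\Delta\|_*\le2\|\Delta_1\|_*+2\|B-B_k\|_*\le2\sqrt{2k}\,\|\Delta\|_F+2\sum_{j>k}s_j(B).$$
Given $\beta>0$, let $k$ be the number of $j$ with $s_j(B)>\lambda/(\beta\kappa)$. If $k>0$, then
$$2\lambda\sqrt{2k}\,\|\Delta\|_F\le\frac\beta{16}\|\Delta\|_\Pi^2+\frac{32\lambda^2k}{\beta\kappa}.$$
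Hence in all cases
$$\lambda(\|B\|_*-\|\hat B\|_*)\le-\lambda\|\Delta\|_*+\frac\beta{16}\|\Delta\|_\Pi^2+32\Psi_\beta(B).\tag{6}$$

*Part (i).* Work on the event (5) with $\beta=\gamma$. We compare $\hat B$ with the midpoint $M=B+\Delta/2\in\mathcal B$. This replaces the first-order optimality condition, for which [EG] need differentiability. By the definition of $\hat B$ and the convexity of the norm,
$$2\big(R_n(\hat B)-R_n(M)\big)\le\lambda(\|B\|_*-\|\hat B\|_*)+2\xi.$$
Using (M2), and then (5) at $\Delta$ and at $\Delta/2$, we get
$$\begin{aligned}R(\hat B)-R(B)+\frac\gamma4\|\Delta\|_\Pi^2&\le2\big(R(\hat B)-R(M)\big)\\&\le2\mathcal Z(\Delta)-2\mathcal Z(\Delta/2)+\lambda(\|B\|_*-\|\hat B\|_*)+2\xi\\&\le\frac\lambda2\|\Delta\|_*+\frac\gamma8\|\Delta\|_\Pi^2+C\omega_\gamma+\lambda(\|B\|_*-\|\hat B\|_*)+2\xi.\end{aligned}$$
Inserting (6) proves (i).

*Part (ii).* Take $\beta=\delta\gamma/2$ and compare $\hat B$ with $B$ itself. By (5) and (6),
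$$\mathcal E(\hat B)-\mathcal E(B)+\frac\lambda2\|\Delta\|_*\le\frac\beta8\|\Delta\|_\Pi^2+32\Psi_\beta(B)+C\omega_\beta+\xi.$$
By (M1), $\gamma\|\Delta\|_\Pi^2\le4(\mathcal E(\hat B)+\mathcal E(B))$. So the first term on the right is at most $\frac\delta4(\mathcal E(\hat B)+\mathcal E(B))$. Also $\Psi_\beta\le2\Psi_\gamma/\delta$ and $\omega_\beta\le2\omega_\gamma/\delta$. Rearranging and using $(1+\delta/4)/(1-\delta/4)\le1+\delta$ proves (ii). ∎

### Proofs of the corollaries

Write $\ell(u,y)=\varrho(y-u)$ and $\varphi(u)=\mathbb E[\varrho(\varepsilon-u)-\varrho(\varepsilon)\mid X]$. Then
$$R(B)-R(B^*)=\mathbb E\varphi(\langle X,B-B^*\rangle),$$
and the argument of $\varphi$ lies in $[-2\eta,2\eta]$. For almost every $u$, the absolute loss has $\varphi'(u)=2\mathbb P(\varepsilon\le u\mid X)-1$, and the Huber loss has $\varphi''(u)=2\mathbb P(|\varepsilon-u|\le\tau\mid X)$.

*Corollary 2.* In both cases $\varphi''\ge2c_0$ on $[-2\eta,2\eta]$, so (M2) holds with $\gamma=2c_0$. Since $|\varphi'|\le L$, we have $4\eta\gamma\le2L$, and thus $L\eta\le L^2/\gamma$. Apply Theorem 1(i), with $\nu=1/q$ and $\kappa=1/(pq)$, to the deterministic matrix attaining the minimum. ∎

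*Corollary 3.* We check (M1) with $B^0=B^*$.

(a) For $|u|\le2\eta$, the derivative $\varphi'(u)$ has the sign of $u$, and
$$|\varphi'(u)|\ge\frac{\min(|u|,\sigma)}{4\sigma}\ge\frac{|u|}{8(\sigma+\eta)}.$$
So we can take $\gamma=1/(8(\sigma+\eta))$.

(b) Symmetry gives $\varphi'(0)=0$, and $\varphi''\ge1$ on $[-2\eta,2\eta]$. So $\gamma=1$.

(c) Here $\varphi(u)=u^2$, so $\gamma=2$. Condition (1) holds because $\Lambda=2|Y|+2\eta\le2|\varepsilon|+4\eta$ satisfies $\Lambda^2/L^2\le(1+\varepsilon^2/\sigma^2)/2$.

In each case $L/\gamma\le8(\sigma+\eta)$. Apply Theorem 1(ii) with $B=B^*$, $\delta=1$, $\nu=K/q$ and $\kappa=1/(\mu pq)$. Since $K,\mu\ge1$, it gives
$$\frac{\|\hat B-B^*\|_F^2}{\mu pq}\le\|\hat B-B^*\|_\Pi^2\le C(\sigma+\eta)^2\frac{\mu Krp+t}n+\frac{4\xi}\gamma .$$
For an $L$-Lipschitz loss, replacing $m$ observations changes each difference $R_n(B')-R_n(B'')$ by at most $4L\eta m/n$. So the minimizer for the corrupted sample is a $\xi$-minimizer for the clean sample, with $\xi=4L\eta m/n$. ∎

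## 6. Proof of Theorem 4

*Part (i).* The minimax risk is nonincreasing in $n$, so it suffices to treat $rp\le n\le pq$. We use Assouad's method.

Choose $r$ disjoint groups of $w\le q/r$ columns. In each row, let $B^*$ be constant on each group, with value $\pm\alpha$ where $\alpha\le\eta$. Set the other entries to zero. This gives $rp$ blocks and rank at most $r$. Give the blocks independent uniform signs.

Suppose that flipping one sign changes the law of the sample by at most $v$ in total variation. Then the average of $\hat B$ over a block has the wrong sign with probability at least $(1-v)/2$. On that event the block contributes squared error at least $w\alpha^2$. The normalized Bayes risk is therefore at least
$$\frac{rw}{q}\,\alpha^2\,\frac{1-v}2 .$$

First take $w=\lfloor q/r\rfloor$ and $\alpha=\frac12\min(\eta,\sigma\sqrt{rp/n})$. The Kullback–Leibler divergence for one flip is $2nw\alpha^2/(pq\sigma^2)\le1/2$. Pinsker's inequality allows $v=1/2$, so the risk is at least $\frac1{32}\min(\eta^2,\sigma^2rp/n)$.

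Next take $w=\lfloor pq/n\rfloor$ and $\alpha=\eta$. A given block is unobserved with probability at least $(1-1/n)^n\ge1/4$. This allows $v=3/4$, so the risk is at least $\eta^2rp/(16n)$. The two bounds together prove (i).

*Part (ii).* Take $\varepsilon=0$ and $B^*\in\{\pm1\}^{p\times q}$. For $B\in\mathcal B$,
$$\mathcal E(B)=\frac1{pq}\sum_{j,k}|B_{jk}-B^*_{jk}|=1-\frac{\langle B,B^*\rangle}{pq}.$$
As $|u|\ge u^2/2$ for $|u|\le2$, (M1) holds with $\gamma=1$.

Put $b=8\delta=\sqrt{p/(8n)}\le1/2$. Draw independent uniform signs $\theta_1,\dots,\theta_p$. Given these, draw independent signs $B^*_{jk}$ with mean $b\theta_j$. The rank-one matrix $B_{jk}=\theta_j$ has $\mathbb E\mathcal E(B)=1-b$.

Row $j$ contains at most $n/p$ observed entries on average. So the laws of the sample given $\theta_j=1$ and $\theta_j=-1$ have divergence at most
$$\frac np\,b\log\frac{1+b}{1-b}\le\frac{4nb^2}p=\frac12 .$$
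Their total variation distance is therefore at most $1/2$. Let $O$ be the event that entry $(j,k)$ is observed. Then
$$\mathbb E\hat B_{jk}B^*_{jk}\le\mathbb P(O)+b\,\mathbb E[\hat B_{jk}1_{O^c}\theta_j]\le\frac n{pq}+\frac b2\le\frac{3b}4 .$$
Hence $\mathbb E[\mathcal E(\hat B)-(1+\delta)\mathcal E(B)]\ge b/4-\delta=\delta=p/(512\delta n)$. Some realization of $(\theta,B^*)$ attains at least this average. ∎

## Appendix. Proof of Lemma 5

The determinantal weight, the matrix-weighted Poincaré inequality and its use to bound the averaged resolvent come from [AS]; see also [CE, BK].

After rotating $g$ and discarding zero matrices, we may assume that $x\mapsto A(x)=\sum x_iA_i$ is injective. Fix $0<s<1/2$ and put $H_i=sA_i$ and $H=sA(x)$. On the bounded convex set $\Omega=\{x:\|H\|<1\}$ define
$$G=(I-H)^{-1},\qquad b=-\log\det(I-H^2),\qquad V=b+|x|^2/2,\qquad W=e^{-V}G.$$
Subscripts on $b$, $V$ and $u$ denote partial derivatives. We have $\partial_iG=GH_iG$. The Hessian of $-\log\det(I-H)$ is $(\operatorname{tr}GH_iGH_j)_{ij}$, and $-\log\det(I+H)$ is convex. So
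$$(V_{ij})\succeq I+(\operatorname{tr}GH_iGH_j)_{ij}.\tag{7}$$

**Step 1: a Poincaré inequality.** For $c>0$, the set $U=\{b<c\}$ is a smooth, symmetric, convex domain with closure in $\Omega$. For $\mathbb R^N$-valued functions put $(f,f')=\int_Uf^\top Wf'$. We claim that every $f\in C^\infty(\bar U;\mathbb R^N)$ with $\int_UWf=0$ satisfies
$$(f,f)\le\sum_i(\partial_if,\partial_if).\tag{8}$$

Let $\Gamma_i=W^{-1}\partial_iW=H_iG-V_iI$, and let $\mathbf n$ be the outer unit normal. Solve the Neumann problem
$$-\sum_i(\partial_i+\Gamma_i)u_i=f\ \text{ in }U,\qquad\sum_i\mathbf n_iu_i=0\ \text{ on }\partial U.$$
A weak solution exists by Lax–Milgram, since $\int_UWf=0$. It is smooth on $\bar U$ by elliptic regularity, because the principal part is the componentwise Laplacian. Integrating by parts twice gives
$$(f,f)=\sum_j(u_j,\partial_jf)=\sum_{i,j}(u_{ij},u_{ij})-\int_{\partial U}\sum_{i,j}\mathbf n_iu_{ij}^\top Wu_j-\sum_{i,j}\big(u_j,(\partial_j\Gamma_i)u_i\big).\tag{9}$$

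Consider the boundary term. For each $k$, the vector $((Wu_j)_k)_j$ is tangent to $\partial U$. Differentiate the $k$th coordinate of the boundary condition $\sum_ib_iu_i=0$ along this vector, and sum over $k$. This gives
$$-\sum_{i,j}b_iu_{ij}^\top Wu_j=\sum_{i,j}b_{ij}u_i^\top Wu_j\ge0.$$
Since $\mathbf n=\nabla b/|\nabla b|$, the boundary contribution to (9) is nonnegative.

For the last term put $v_i=G^{1/2}u_i$ and $F_i=G^{1/2}H_iG^{1/2}$. Its integrand, including the minus sign, is
$$e^{-V}\sum_{i,j}\big(V_{ij}v_i^\top v_j-v_j^\top F_iF_jv_i\big).$$
With $T_{klm}=\sum_i(F_i)_{kl}(v_i)_m$, Cauchy–Schwarz gives
$$\sum_{i,j}v_j^\top F_iF_jv_i=\sum_{k,l,m}T_{klm}T_{lmk}\le\sum_{k,l,m}T_{klm}^2=\sum_{i,j}\operatorname{tr}(F_iF_j)\,v_i^\top v_j .$$
By (7), the integrand is at least $e^{-V}\sum|v_i|^2$. Thus $(f,f)\ge\sum(u_i,u_i)$. Applying Cauchy–Schwarz to the first equality in (9) now proves (8).

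**Step 2: the averaged resolvent.** Let $\bar G$ be the mean of $G$ under the probability density proportional to $e^{-V}$ on $U$. By symmetry, $H$ has mean zero. For $v\in\mathbb R^N$, the function $f=(I-H)v-\bar G^{-1}v$ satisfies $\int_UWf=0$. So (8) gives
$$|v|^2-v^\top\bar G^{-1}v\le\sum_iv^\top H_i\bar GH_iv\le s^2\|\bar G\||v|^2 .$$
Taking $v$ to be a top eigenvector yields $\|\bar G\|-1\le s^2\|\bar G\|^2$.

Since $\|G\det(I-H^2)\|\le2$ on $\Omega$, dominated convergence lets us send $c\to\infty$. Write $\bar G_s$ for the mean over $\Omega$ and $m(s)=\|\bar G_s\|$. Then $m-1\le s^2m^2$. Dominated convergence also shows that $m$ is continuous on $[0,1/2)$ with $m(0)=1$. The inequality excludes $m(s)=2$ for $s<1/2$. Hence $m(s)<2$, and so $m(s)-1\le4s^2$.

**Step 3: integration.** Let $Z(s)=\mathbb E\prod_k(1-s^2\alpha_k^2)_+$, where $\alpha_k$ are the eigenvalues of $A(g)$. By symmetry, the mean of $(I-H^2)^{-1}=\frac12(G(x)+G(-x))$ is also $\bar G_s$. The integrand of $Z$ is Lipschitz in $s$ with an integrable constant, so we may differentiate under the expectation:
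$$(\log Z)'(s)=-\frac2s(\operatorname{tr}\bar G_s-N)\ge-8Ns .$$
Since $Z(0)=1$, we conclude that $\mathbb P(\|A(g)\|\le2)\ge Z(1/2)\ge e^{-N}$. ∎
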